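\documentclass{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\Lg}{\mathscr{L}}
\newcommand{\Sg}{\mathscr{S}}
\newcommand{\Ag}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Sob}{\mathscr{W}}
\newcommand{\Sobl}{\mathscr{W}_{\mathrm{loc}}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\df}{\coloneqq}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Liouville comparison and integrable drifts]{Liouville comparison for nonsymmetric elliptic operators: the integrability threshold}
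\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that recurrence of a nonsymmetric second-order elliptic operator is invariant under integrable perturbations of its coefficients. This extends the Liouville comparison theorems of Arapostathis, Biswas and Ganguly to operators which need not agree near infinity. When the nonsymmetric part of the drift is integrable, it also removes every hypothesis on the difference of the potentials. The condition is exact. For a bounded $\omega\ge0$ on $\Rd$, $d\ge2$, the comparison principle holds for $\Delta+b\cdot\nabla$, for all $|b|\le\omega$ and all bounded potentials, if and only if $\omega\in L^1(\Rd)$. We obtain the corresponding criterion for potentials of power growth, and the sharp decay of the drift for which bounded positive solutions in the plane are ground states.
\end{abstract}

\maketitle

\section{Introduction}

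The purpose of this paper is to determine how much asymmetry the Liouville comparison principle tolerates. The principle is due to Pinchover \cite[Theorem~1.7]{Pin} and reads as follows. Let $P_k=\dv(a_k\nabla\,\cdot\,)+V_k$, $k=1,2$, be symmetric, locally uniformly elliptic operators in a domain $\cD$, with $V_k\in L^p_{\rm loc}$, $p>d/2$. Suppose that $P_1$ is critical with ground state $\Psi_1^*$, that $P_2$ has a positive solution, and that $P_2\Psi\ge0$, where $\Psi^+\ne0$ and $(\Psi^+)^2a_2\le C(\Psi_1^*)^2a_1$. Then $P_2$ is critical and $\Psi$ is its ground state. In \cite[Problem~5]{Pin} Pinchover asked for an extension to nonsymmetric operators with equal or comparable principal parts.

Arapostathis, Biswas and Ganguly \cite[Theorems~2.2 and~2.3]{ABG} gave an extension to nonsymmetric $P_k=\Lg_k+V_k$ under two restrictions. First, $\Lg_1=\Lg_2$ outside a compact set. Second, $V_2\ge V_1$ there, or more generally $\Lg_2+\max\{V_1,V_2\}$ has a positive supersolution there. Ganguly and Pinchover \cite[Section~8]{GP} proved a version on manifolds, which keeps the first restriction and bounds $V_1-V_2$ in terms of a Hardy weight. These results do not contain the symmetric theorem, in which the two potentials are unrelated.

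We address both restrictions. In Theorem~\ref{T2} the difference $\Lg_1-\Lg_2$ need only be integrable. In Theorem~\ref{T3} we prove Pinchover's statement, with his matrix inequality and with no condition on $V_1-V_2$, for operators whose nonsymmetric parts are integrable. Integrability is measured at the length scale on which the coefficients and potentials are bounded. Theorem~\ref{T4} shows that it cannot be replaced by any weaker pointwise bound. For example, if $d\ge2$, the principle holds for all bounded potentials and all drifts $|b|\le(1+|x|)^{-s}$ precisely when $s>d$. Theorem~\ref{T5} gives the sharp threshold for the theorems of Berestycki, Caffarelli and Nirenberg \cite{BCN} and of Damanik, Killip and Simon \cite{DKS} in the presence of a drift.

The positive results rest on the stability of recurrence under integrable perturbations (Theorem~\ref{T1}). Ancona \cite{Anc} compared the Green functions of operators that are close at infinity, but under a weak coercivity assumption which excludes critical operators. The recurrence criteria in \cite{GiT,PPS} are expressed through an invariant measure, about which we assume nothing. Our estimate is closer in spirit to the relative perturbation bounds for finite Markov chains in \cite{OC,TVW}. Its source is a pointwise bound on the density of a unit electric current, which depends only on the local size of the coefficients. To prove sharpness we build a medium in which this bound is attained, up to a constant, on a fixed proportion of an arbitrarily large ball. The current follows a lattice version of the curves of Osgood \cite{Osg} and Whitney \cite{Whi}.

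Section~\ref{S2} contains the definitions and the statements. The positive results are proved in Section~\ref{S3}, and the counterexamples are constructed in Section~\ref{S4}.

\subsection*{Notation}
We write $B_r(x)$ for an open ball, $B_r=B_r(0)$, $\jx=(1+|x|^2)^{1/2}$, and $|x|_1=\sum_i|x_i|$. The positive constants $c$ and $C$ may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

\section{Preliminaries and main results}\label{S2}

Let $\cD\subset\Rd$, $d\ge2$, be a domain, exhausted by smooth domains $\cD_1\Subset\cD_2\Subset\cdots$. We consider operators
\[
\Lg=a^{ij}\partial_{ij}+b^i\partial_i\,,\qquad P=\Lg+V\,,
\]
under the following standing assumptions.
\begin{itemize}
\item[(A1)] The matrix $a$ is symmetric, positive definite and locally Lipschitz.
\item[(A2)] The drift $b$ and the potential $V$ are measurable and locally bounded.
\end{itemize}
Solutions, subsolutions ($Pu\ge0$) and supersolutions ($Pu\le0$) belong to $\Sobl^{2,d}$. We write $-P\ge0$ if $P$ has a positive solution in $\cD$. Such an operator is \emph{critical} if it has a positive solution of minimal growth at infinity, called the \emph{ground state}, and \emph{subcritical} otherwise. An operator $\Lg$ without potential is called \emph{recurrent} if it is critical, and \emph{transient} otherwise.

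Fix $0\le\mu\in C_c^\infty(\cD_1)$ with $\int\mu=1$. Let $\Lg u_j=-\mu$ in $\cD_j$, $u_j=0$ on $\partial\cD_j$, and set
\begin{equation}\label{E-R}
\cR_j(\Lg)\df\int\mu\,u_j\,,\qquad \cR(\Lg)\df\sup_j\cR_j(\Lg)=\lim_{j\to\infty}\cR_j(\Lg)\,.
\end{equation}
We use the following standard facts; see \cite{Pinsky}, \cite[Section~2]{ABG} and \cite[Chapters~8 and~9]{GT}.
\begin{itemize}
\item[(F1)] $P$ is critical if and only if it has exactly one positive supersolution up to a constant factor. This supersolution is the ground state.
\item[(F2)] $\Lg$ is recurrent if and only if $\cR(\Lg)=\infty$. Equivalently, the solutions of $\Lg h_j=0$ in $\cD_j\setminus\bar\cD_1$, with $h_j=1$ on $\partial\cD_1$ and $h_j=0$ on $\partial\cD_j$, tend to $1$. Recurrence is not affected by changing the coefficients on a compact set.
\item[(F3)] Let $D\Subset\cD$ be smooth and $V\in L^{2d}(D)$. If $\Lg+V$ has a supersolution which is positive on $\bar D$, then it obeys the maximum principle in $D$, and the Dirichlet problem is uniquely solvable in $\Sob^{2,2d}(D)$. The constants in Harnack's inequality and in the interior $\Sob^{2,2d}$ estimate depend on $V$ only through its $L^{2d}$ norm.
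\end{itemize}
For a positive $h\in\Sobl^{2,2d}$ the \emph{twisted operator} is $\Lg^h\df\Lg+2a\nabla\log h\cdot\nabla$. It satisfies
\begin{equation}\label{E-tw}
P(hf)=h\,\Lg^hf+f\,Ph\,.
\end{equation}
Thus, if $Ph=0$, then $P$ is critical if and only if $\Lg^h$ is recurrent.

\begin{definition}
A \emph{system of charts} consists of a number $r>1$ and at most countably many invertible affine maps $T_iy=x_i+Q_iy$ and constants $c_i>0$. We require the ellipsoids $E_i=T_i(\bar B_r)$ to lie in $\cD$ and be locally finite in $\cD$, and $\|Q_i^{-1}Q_j\|\le\Lambda$ for some $\Lambda$ whenever $E_i\cap E_j\ne\varnothing$. Define $P^{[i]}$ on $B_r$ by $P^{[i]}(f\circ T_i)=c_i(Pf)\circ T_i$. We say that $P$ is \emph{bounded in the charts} if, after enlarging $\Lambda$, the coefficients of every $P^{[i]}$ satisfy
\begin{equation}\label{E-bd}
\Lambda^{-1}I\le a^{[i]}\le\Lambda I\,,\qquad |\nabla a^{[i]}|+|b^{[i]}|+|V^{[i]}|\le\Lambda\quad\text{in }B_r\,.
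\end{equation}
We call $\Lg_2$ an \emph{integrable perturbation} of $\Lg_1$ if both are bounded in a system of charts, their coefficients agree outside $\bigcup_iT_i(B_1)$, and
\[
\cN(\Lg_1,\Lg_2)\df\sum_i\Bigl(\bigl\|a_1^{[i]}-a_2^{[i]}\bigr\|_{L^2(B_1)}+\bigl\|b_1^{[i]}-b_2^{[i]}\bigr\|_{L^1(B_1)}\Bigr)<\infty\,.
\]
\end{definition}

\begin{example}\label{Ex1}
If $\Lg_1=\Lg_2$ outside a compact set, then finitely many charts suffice. The perturbation is integrable, and every operator is bounded in these charts.
\end{example}

\begin{example}\label{Ex2}
Let $\cD=\Rd$, $\alpha>0$, and $\rho_j=2^{j(1-\alpha)}/8$. In each shell $\{2^j\le\jx<2^{j+1}\}$, $j\ge0$, take a maximal $\rho_j$-separated set of centers $x_i$, with $Q_i=\rho_jI$, $c_i=\rho_j^2$ and $r=2$. The balls $T_i(B_1)$ cover $\Rd$ with bounded overlap. An operator is bounded in these charts if $a$ is bounded and uniformly elliptic and
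\[
|\nabla a|+|b|\le C\jx^{\alpha-1}\,,\qquad |V|\le C\jx^{2\alpha-2}\,.
\]
If $a_1=a_2$, then $\cN(\Lg_1,\Lg_2)\asymp\int|b_1-b_2|\,\jx^{(\alpha-1)(d-1)}\,dx$. Bounded coefficients correspond to $\alpha=1$, and the condition is then $b_1-b_2\in L^1(\Rd)$.
\end{example}

\begin{theorem}\label{T1}
An integrable perturbation of a recurrent operator is recurrent.
\end{theorem}

For $P_k=\Lg_k+V_k$, $k=1,2$, we consider the following hypothesis.
\begin{itemize}
\item[\bf(H)] $P_1$ is critical with ground state $\Psi_1^*$, $-P_2\ge0$, and $\Psi\in\Sobl^{2,d}(\cD)$ satisfies $P_2\Psi\ge0$ and $\Psi^+\ne0$.
\end{itemize}
This is the setting of \cite{ABG} once the principal eigenvalue $\lambda_1^*$ of $P_1$ is subtracted from both potentials. The inequality $\lambda_2^*\le\lambda_1^*$ becomes $-P_2\ge0$, and criticality of $P_2$ implies $\lambda_2^*=\lambda_1^*$.

\begin{theorem}\label{T2}
Assume \textup{(H)} and $\Psi^+\le C\Psi_1^*$. Let $\Lg_2$ be an integrable perturbation of $\Lg_1$, in charts in which $P_1$ is bounded, and put
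\[
\widehat V_1\df V_1+\frac{(\Lg_1-\Lg_2)\Psi_1^*}{\Psi_1^*}\,.
\]
If $\Lg_2+\max\{\widehat V_1,V_2\}$ has a positive supersolution outside a compact set, then $P_2$ is critical and $\Psi$ is its ground state.
\end{theorem}

The supersolution exists whenever $V_2-\widehat V_1$ has one sign near infinity: take a positive solution of $P_2$, or $\Psi_1^*$. In Example~\ref{Ex1} we have $\widehat V_1=V_1$ near infinity. Hence Theorem~\ref{T2} contains \cite[Theorem~2.3]{ABG}, on any domain, and it contains \cite[Theorem~2.2]{ABG} under (A1). The latter is stated there for continuous $a_k$.

The next theorem imposes no relation between the potentials.

\begin{theorem}\label{T3}
Assume \textup{(H)}. Let $F$ be locally Lipschitz and $\Sg_k\df e^{-F}\dv(e^Fa_k\nabla\,\cdot\,)$. Suppose that, in one system of charts, $P_k$ is bounded and $\Lg_k$ is an integrable perturbation of $\Sg_k$, for $k=1,2$. If
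\begin{equation}\label{E-mat}
(\Psi^+)^2a_2\le C(\Psi_1^*)^2a_1\quad\text{in }\cD\,,
\end{equation}
then $P_2$ is critical and $\Psi$ is its ground state.
\end{theorem}

With no charts and $F=0$ this is Pinchover's theorem under (A1)--(A2), which we use in the proof. We now show that the integrability condition is exact.

\begin{theorem}\label{T4}
Let $\alpha>0$, and let $\omega$ be measurable on $\Rd$, with $0\le\omega\le C\jx^{\alpha-1}$. The following are equivalent.
\begin{itemize}
\item[(a)] $\displaystyle\int_{\Rd}\omega(x)\,\jx^{(\alpha-1)(d-1)}\,dx<\infty$.
\item[(b)] Whenever $|b|\le\omega$, $|V_k|\le C\jx^{2\alpha-2}$, and the operators $P_k=\Delta+b\cdot\nabla+V_k$ satisfy \textup{(H)} with $\Psi^+\le C\Psi_1^*$, the operator $P_2$ is critical with ground state $\Psi$.
\end{itemize}
If \textup{(a)} fails, there is a counterexample to \textup{(b)} in which $P_2$ is subcritical, $P_2\Psi=0$, $0<\Psi\le\Psi_1^*$, and, as $|x|\to\infty$,
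\[
\Psi/\Psi_1^*\to1\,,\qquad V_1-V_2=o\bigl(|x|^{2\alpha-2}\bigr)\,.
\]
\end{theorem}

\begin{remark}
In this counterexample $\Delta^{\Psi}$ and $\Delta^{\Psi_1^*}$ are both recurrent or both transient, by Pinchover's theorem. So adding $b\cdot\nabla$ changes the type of one of them. Consequently Theorem~\ref{T1}, and Theorem~\ref{T2} even with $V_2=\widehat V_1$, also fail if $b_1-b_2$ is only bounded by a function $\omega$ violating (a). The case $\alpha=1$ shows in addition that in \cite[Theorem~2.4]{ABG}, where $V_1-V_2$ vanishes at infinity, criticality of $P_1$ cannot replace strict monotonicity of its principal eigenvalue. Note that Theorem~\ref{T4} characterizes majorants. We do not characterize the individual drifts for which the principle holds.
\end{remark}

If $\Psi_1^*$ is replaced by the classical comparison function $\jx^{1-d/2}$, the threshold moves slightly.

\begin{theorem}\label{T5}
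Let $P=\Delta+b\cdot\nabla+V$ on $\Rd$, with $b$ and $V$ bounded.
\begin{itemize}
\item[(a)] Suppose that $b=o(|x|^{-d})$ and $-P\ge0$. If $P\Psi\ge0$ and $0\ne\Psi^+\le C\jx^{1-d/2}$, then $P$ is critical and $\Psi$ is its ground state.
\item[(b)] For all $\varepsilon,q>0$ there is such an operator, with $|b|\le\varepsilon\jx^{-d}$, which is subcritical and has a positive solution $\Psi\le\jx^{-q}$.
\end{itemize}
\end{theorem}

In particular, let $d=2$ and $b=o(|x|^{-2})$. Then a bounded positive solution is a ground state, and a bounded sign-changing solution forces a positive principal eigenvalue. For $b=0$ these are the results of \cite{DKS} and \cite{BCN}. In contrast to \cite[Corollary~2.1]{ABG}, the potential may change sign near infinity.

\section{Proofs of Theorems \ref{T1}--\ref{T3} and \ref{T5}\,(a)}\label{S3}

We begin with the local estimate on which all the results depend.

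\begin{lemma}\label{L-flux}
Let $r>1$, and let the coefficients of $\Lg$ satisfy \eqref{E-bd} in $B_r$. Suppose that $u\in\Sob^{2,2d}(B_r)$, $|\Lg u|\le K$, and
\[
\int_{B_r\cap\{u\in I\}}|\nabla u|^2\le K|I|\quad\text{for every interval }I\,.
\]
Then $\|\nabla u\|_{L^\infty(B_1)}+\|\nabla^2u\|_{L^2(B_1)}\le CK$, where $C=C(d,r,\Lambda)$.
\end{lemma}

\begin{proof}
Dividing $u$ by $K$, we may assume $K=1$, and also that $u$ is not constant. Let $x_0$ maximize $(r-|x|)^d|\nabla u(x)|$, and put $s=(r-|x_0|)/2$ and $p=|\nabla u(x_0)|$. Then $|\nabla u|\le2^dp$ in $B_s(x_0)$.

We claim that $s^dp\le C$. This is clear if $p\le1$. Otherwise, the function
\[
v(y)=\frac{u(x_0+sy)-u(x_0)}{sp}
\]
satisfies $|v|\le2^d$ and $|a^{ij}\partial_{ij}v+s\,b\cdot\nabla v|\le r$ in $B_1$, with the coefficients evaluated at $x_0+sy$. Since $|\nabla v(0)|=1$, the interior $\Sob^{2,2d}$ estimate and Morrey's inequality give $|\nabla v|\ge\frac12$ in a ball $B_c$. The interval $I=u(B_s(x_0))$ has length at most $2^{d+1}sp$. The hypothesis now yields $p^2s^d\le Csp$, which proves the claim.

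Thus $|\nabla u|\le C$ in $B_{(1+r)/2}$. The interior estimate for $u-u(0)$ then bounds $\nabla^2u$.
\end{proof}

\begin{lemma}\label{L-res}
Let $\Lg_2$ be an integrable perturbation of $\Lg_1$, and suppose that no $E_i$ meets $\supp\mu$. Then
\[
\cR(\Lg_2)\le e^{C\cN(\Lg_1,\Lg_2)}\,\cR(\Lg_1)\,,\qquad C=C(d,r,\Lambda)\,.
\]
\end{lemma}

\begin{proof}
Take $\zeta\in C_c^\infty(B_r)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. Put
\begin{equation}\label{E-cut}
\chi_n=\max_{i\le n}\zeta\circ T_i^{-1}\,,\qquad \Lg_{n,t}=\Lg_1+t\chi_n(\Lg_2-\Lg_1)\,,\quad t\in[0,1]\,.
\end{equation}
By the bound on $Q_i^{-1}Q_j$, these operators are bounded in the charts, uniformly in $n$ and $t$. Fix $n$, and take $j$ so large that $\cD_j$ contains the finitely many $E_i$ which meet $\supp\chi_n$. Let $u=u_t\ge0$ be the solution in \eqref{E-R} for $\Lg_{n,t}$, and let $\varrho(t)=\cR_j(\Lg_{n,t})$. Let $g\in H_0^1(\cD_j)$ solve the adjoint problem, so that
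\begin{equation}\label{E-adj}
\int g\,\Lg_{n,t}f=-\int\mu f\quad\text{for all }f\in\Sob^{2,2d}(\cD_j)\text{ vanishing on }\partial\cD_j\,.
\end{equation}
The maximum principle gives $g\ge0$, and the choice $f=u$ gives $\int g\mu=\varrho$. The Dirichlet operators $\Lg_{n,t}$ are invertible and affine in $t$, so $u_t$ is differentiable in $t$, and $\Lg_{n,t}\partial_tu=-\chi_n(\Lg_2-\Lg_1)u$. Hence
\begin{equation}\label{E-der}
\varrho'(t)=\int g\,\chi_n(\Lg_2-\Lg_1)u\,.
\end{equation}

Next take $f=\phi(u)$ in \eqref{E-adj}, where $\phi\in C^2$ is convex and $\phi(0)=\phi'(0)=0$. If $a$ denotes the matrix of $\Lg_{n,t}$, we get
\[
\int g\,\phi''(u)\,a\nabla u\cdot\nabla u=\int g\mu\,\phi'(u)-\int\mu\,\phi(u)\le\varrho\int_{\mathbb R}\phi''\,.
\]
Letting $\phi''$ decrease to the indicator of a compact interval $I$, we obtain
\begin{equation}\label{E-lev}
\int_{\{u\in I\}}g\,a\nabla u\cdot\nabla u\le\varrho\,|I|\,.
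\end{equation}

Consider a chart with $E_i\subset\cD_j$, and let $r'=(1+r)/2$. In this chart the integrals in \eqref{E-der} and \eqref{E-lev} keep their form, with $g$ replaced by $g^{[i]}=c_i^{-1}|\det Q_i|\,g\circ T_i$. Since $\mu=0$ on $E_i$, the function $g^{[i]}$ solves the homogeneous adjoint equation in $B_r$. By \eqref{E-bd} this is a divergence form equation with bounded coefficients, so Harnack's inequality gives $\sup_{B_{r'}}g^{[i]}\le C\inf_{B_{r'}}g^{[i]}$. Unless $g^{[i]}$ vanishes, \eqref{E-lev} allows us to apply Lemma~\ref{L-flux} to $u\circ T_i$ in $B_{r'}$, with $K=C\varrho/\inf_{B_{r'}}g^{[i]}$. In either case,
\[
\sup_{B_1}g^{[i]}\,\Bigl(\|\nabla(u\circ T_i)\|_{L^\infty(B_1)}+\|\nabla^2(u\circ T_i)\|_{L^2(B_1)}\Bigr)\le C\varrho\,.
\]
Summing over the charts in \eqref{E-der}, we find $|\varrho'|\le C\cN\varrho$, where $\cN=\cN(\Lg_1,\Lg_2)$. We integrate in $t$ and let $j\to\infty$ to obtain $\cR(\Lg_{n,1})\le e^{C\cN}\cR(\Lg_1)$.

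Finally, for any fixed $j$ we have $\Lg_{n,1}=\Lg_2$ in $\cD_j$ when $n$ is large. Then $\cR_j(\Lg_2)\le\cR(\Lg_{n,1})$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
The definition is symmetric in the two operators, so it is enough to show that transience of $\Lg_1$ implies that of $\Lg_2$. Choose $n$ such that $E_i\cap\supp\mu=\varnothing$ for $i>n$. The operator $\Lg_{n,1}$ in \eqref{E-cut} equals $\Lg_1$ outside a compact set, so it is transient. Since $\Lg_2-\Lg_{n,1}=(1-\chi_n)(\Lg_2-\Lg_1)$, the operator $\Lg_2$ is an integrable perturbation of $\Lg_{n,1}$ in the charts with $i>n$. Lemma~\ref{L-res} gives $\cR(\Lg_2)<\infty$.
\end{proof}

We record a consequence of (F3). Suppose that $\Lg$ is bounded in the charts, that $h>0$ solves $(\Lg+V)h=0$, and that the $V^{[i]}$ are bounded in $L^{2d}(B_r)$. Then, for $1<r'<r$ and uniformly in $i$,
\begin{equation}\label{E-har}
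\bigl\|\nabla\log(h\circ T_i)\bigr\|_{L^\infty(B_{r'})}+\Bigl\|\frac{\nabla^2(h\circ T_i)}{h\circ T_i}\Bigr\|_{L^{2d}(B_{r'})}\le C\,.
\end{equation}
Therefore, if two operators are integrable perturbations of each other in these charts, so are their twists by $h$, with $r'$ in place of $r$.

\begin{proof}[Proof of Theorem~\ref{T2}]
Write $\varphi=\Psi_1^*$. The operator $\Lg_1^\varphi$ is recurrent. By \eqref{E-har} and Theorem~\ref{T1}, so is $\Ag\df\Lg_2^\varphi$. The remainder is a maximum principle form of the comparison arguments in \cite{ABG,GP}.

Put $q=V_2-\widehat V_1=P_2\varphi/\varphi\in L^{2d}_{\rm loc}$ and $\psi=\Psi/\varphi$. We may assume $\psi\le1$. By \eqref{E-tw}, $(\Ag+q)\psi\ge0$, and $\Ag+q^+$ has a positive supersolution $\Phi$ outside a compact set, which we may take inside $\cD_1$. Solve $(\Ag+q^+)\Phi_j=0$ in $\cD_j\setminus\bar\cD_1$, with $\Phi_j=1$ on $\partial\cD_1$ and $\Phi_j=0$ on $\partial\cD_j$. The $\Phi_j$ are bounded by a multiple of $\Phi$, so they increase to a solution $\Phi_\infty$. Since $\Ag\Phi_j\le0$ and $\Ag$ is recurrent, (F2) gives $\Phi_\infty\ge1$.

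Let $v\varphi$ be any positive supersolution of $P_2$ in $\cD$, and put $\kappa=\max_{\bar\cD_1}\psi^+/v$. The function $\kappa v+\Phi_\infty-\Phi_j$ is a supersolution of $\Ag+q$ in $\cD_j\setminus\bar\cD_1$. It dominates $\psi$ on the boundary, and hence inside. Letting $j\to\infty$ we get $\psi\le\kappa v$ in $\cD$. Thus $\kappa>0$, and equality holds at some point. By the strong maximum principle $\Psi=\kappa v\varphi$, and (F1) completes the proof.
\end{proof}

A subsolution need not satisfy \eqref{E-har}. The next lemma replaces it by one that does.

\begin{lemma}\label{L-reg}
Let $-P\ge0$, $P\Psi\ge0$ and $\Psi^+\ne0$. Let $\Theta\in\Sobl^{2,2d}(\cD)$ be positive with $2\Psi^+\le\Theta$, and put $M=2(P\Theta)^+/\Theta$. Then there is a positive $U\in\Sobl^{2,2d}(\cD)$ such that
\[
\Psi\le U\le\Theta\,,\qquad 0\le PU\le MU\,.
\]
If $\Lg^U$ is recurrent, then $P$ is critical with ground state $\Psi$.
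\end{lemma}

\begin{proof}
Both $0$ and $\Psi$ are subsolutions of the equation $(P-M)U=-M\Psi^+$. The function $\Theta$ is a supersolution, because $(P-M)\Theta\le-M\Theta/2$. By (F3) we can solve this equation in $\cD_j$ with boundary values $\Theta$, and the solution lies between $\Psi^+$ and $\Theta$. A subsequential limit $U$ satisfies $PU=M(U-\Psi^+)$, so $0\le PU\le MU$. It is positive by Harnack's inequality.

Suppose that $\Lg^U$ is recurrent, and let $v$ be a positive supersolution of $P$. By \eqref{E-tw}, $\Lg^U(v/U)\le0$, so $v/U$ is constant. Hence $P$ is critical with ground state $U$. As $2U-\Psi$ is a positive supersolution, $\Psi$ is a multiple of $U$. The factor is positive since $\Psi^+\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Write $\varphi=\Psi_1^*$, and let $\lambda(x)>0$ be the largest number with $\lambda^2a_2\le a_1$ at $x$. The function $\lambda$ is continuous, and $\Lambda^{-1}\le\lambda\le\Lambda$ on the relatively closed set $\bigcup_iE_i$. A partition of unity gives a smooth $\tilde\lambda\asymp\lambda$ on $\cD$ which equals $1$ near this set. By \eqref{E-mat}, a large multiple $\Theta$ of $\tilde\lambda\varphi$ satisfies $2\Psi^+\le\Theta$ and $\Theta^2a_2\le C\varphi^2a_1$.

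Let $U$ and $M$ be given by Lemma~\ref{L-reg} for $P_2$. By \eqref{E-har} for $\varphi$, the functions $c_iM\circ T_i$ are bounded in $L^{2d}(B_{r'})$. Hence \eqref{E-har} also holds for $U$, in a slightly smaller ball.

Since $\Lg_1^\varphi$ is recurrent, Theorem~\ref{T1} shows that $\Sg_1^\varphi$ is recurrent. Up to a positive factor this operator is $\dv(e^F\varphi^2a_1\nabla\,\cdot\,)$. We have $e^FU^2a_2\le Ce^F\varphi^2a_1$. So Pinchover's theorem, with zero potentials and constant solutions, shows that $\Sg_2^U$ is recurrent. By Theorem~\ref{T1} again, $\Lg_2^U$ is recurrent, and Lemma~\ref{L-reg} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}\,(a)]
Apply Lemma~\ref{L-reg} with $\Theta=C\jx^{1-d/2}$. Then $M$ is bounded, and hence so is $\nabla\log U$. Put $w=U^2$, take $\supp\mu\subset B_1$, and define
\[
\Ag_R=\Delta^U+b_R\cdot\nabla\,,\qquad b_R=\Ind_{\{|x|>R\}}\,b\,,\qquad R\ge10\,.
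\]
Suppose that $\Lg^U$ is transient. Then so is $\Ag_{10}$. Lemma~\ref{L-res}, with those charts of Example~\ref{Ex2} ($\alpha=1$) which meet $B_{10}^c$, gives
\[
\cR(\Ag_R)\le\cR(\Ag_{10})\exp\Bigl(C\int_{B_R}|b|\Bigr)=R^{o(1)}\,.
\]
Let $u$ be the limit of the functions $u_j$ in \eqref{E-R} for $\Ag_R$. By the maximum principle and Harnack's inequality,
\[
S\df\sup_{\Rd}u=\sup_{B_1}u\le C\bigl(1+\cR(\Ag_R)\bigr)\le R^{o(1)}\,.
\]
The function $v=S-u$ satisfies $0\le v\le S$ and $\dv(w\nabla v)+w\,b_R\cdot\nabla v=w\mu$. Testing with $\eta^2v$, where $0\le\eta\le1$ is a cutoff, we obtain $\|\eta\nabla v\|\le S(2\|\nabla\eta\|+\|b_R\|)$, with norms in $L^2(w\,dx)$. Since $w\le C\jx^{2-d}$, logarithmic cutoffs give $\|\nabla v\|\le CSR^{1-d}$. Testing instead with a fixed function supported in $B_2$ and equal to $1$ on $B_1$, we get $\|\nabla v\|\ge c$, uniformly in $R$. Thus $S\ge cR^{d-1}$, a contradiction. So $\Lg^U$ is recurrent, and Lemma~\ref{L-reg} applies.
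\end{proof}

\section{A lower bound on currents, and the counterexamples}\label{S4}

In Lemmas~\ref{L-path}--\ref{L-shell} all constants depend only on $d$, and $\ell$ is sufficiently large in terms of $d$. We first construct a path of positive density whose remote portions are logarithmically separated.

\begin{lemma}\label{L-path}
There is a nearest-neighbor path $z_0,\dots,z_N$ in $\Zd$, with $N\asymp\ell^d$, which runs from $0$ to $l$ inside a box $\prod_i[0,l_i]$ of diameter at most $\ell/4$ and has the following property. If it is prolonged by $z_{-j}=-je_1$ and $z_{N+j}=l+je_1$, $j\ge1$, then
\begin{equation}\label{E-good}
|n-n'|\le4^{|z_n-z_{n'}|_1}-1\quad\text{for all }n,n'\,.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that a path satisfying \eqref{E-good} joins opposite corners of a box containing it. Prolong its two ends by segments leaving the box in the directions $-e_i$ and $e_i$. Then \eqref{E-good} persists. Indeed, moving $j$ steps out along one segment adds exactly $j$ to the $|\cdot|_1$-distance from every point of the box or of the other segment, and $j+4^m\le4^{j+m}$.

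Let $\Gamma_0$ be the single point $0$. Given $\Gamma_{k-1}$, let $i\equiv k\pmod d$. Form $\Gamma_k$ from three consecutive copies of $\Gamma_{k-1}$, joined by two segments of $k$ steps in the direction $e_i$. In the middle copy, all coordinates other than the $i$th are reflected. The new path again joins opposite corners of a box, whose side $l_i$ has become $3l_i+2k$. Its length satisfies $N_k=3N_{k-1}+2k$, so $N_k\asymp3^k$ and $N_k\le4^k-1$. After $k=nd$ steps all sides are comparable to $3^n$.

If two points of $\Gamma_k$ lie in the union of one copy and its adjacent segments, then \eqref{E-good} holds by induction and the first paragraph. Otherwise their $i$th coordinates differ by at least $k$, and \eqref{E-good} follows from $N_k\le4^k-1$. We take the last $\Gamma_{nd}$ whose box has diameter at most $\ell/4$.
\end{proof}

From now on let
\begin{equation}\label{E-Rl}
R\ge10\ell\,,\qquad R^{d-1}\le\ell^d\,,
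\end{equation}
and put
\[
t(x)=|x|-R\,,\quad A_j=\{|t|<j\ell\}\,,\quad A=A_6\,,\quad \sB=B_\ell(Re_1)\,.
\]
Translate the path so that $z_0=\lfloor R\rfloor e_1$. Its box then lies in $B_{\ell/3}(Re_1)$. Let $\Gamma$ be the polygonal line obtained by prolonging it by $\lfloor5\ell\rfloor$ steps at each end. The unit balls $B_-$ and $B_+$ around its first and last points lie in $\{-6\ell<t<-4\ell\}$ and $\{4\ell<t<6\ell\}$, respectively. We write $[\phi]_\pm$ for the mean of $\phi$ over $B_\pm$.

Let $\tilde w>0$ be smooth on $\bar A$, and let $\nu$ be bounded with $\int_A\nu=0$. Suppose that $u$ solves the Neumann problem
\begin{equation}\label{E-Neu}
\int_A\tilde w\,\nabla u\cdot\nabla\phi=\int_A\nu\phi\quad\text{for all }\phi\in H^1(A)\,.
\end{equation}
Testing with truncations of $u$ gives $\int_{\{u\in I\}}\tilde w|\nabla u|^2\le\|\nu\|_1|I|$. Hence, by Lemma~\ref{L-flux},
\begin{equation}\label{E-cur}
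\tilde w(x)|\nabla u(x)|\le C\bigl(\|\nu\|_1+\|\nu\|_\infty\bigr)\quad\text{if }B_2(x)\Subset A\,,
\end{equation}
where $C$ depends only on $d$ and on $\sup_{B_2(x)}|\nabla\log\tilde w|$.

\begin{lemma}\label{L-med}
Let $K=2d+6$. There are smooth functions $w>0$ and $\theta\ge0$ on $\Rd$, a constant $c_1>0$, and a set $\Sigma\subset\sB$ with $|\Sigma|\ge c\ell^d$, such that the following hold.
\begin{itemize}
\item[(i)] $\ell^{-4d}\le w\le\ell^K$, $w\le1$ in $A_2$, $w=\ell^K$ outside $A_3$, $\supp\theta\subset A_2$, and
\[
|\nabla\log w|+|\nabla^2\log w|+\|\theta\|_{C^2}\le C\,.
\]
\item[(ii)] For $s\in[0,1]$ let $w_s=we^{-s\theta}$. Let $u_s$ solve \eqref{E-Neu} with $\tilde w=w_s$ and right-hand side $[\phi]_+-[\phi]_-$, and put $J_s=w_s\nabla u_s$. Then $|J_0|\ge c_1$ and $|J_1|\le c_1/10$ on $\Sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z$ consist of the vertices of $\Gamma$ and the lattice points with $|t|\ge\ell$, and let $\delta(x)=\min_{z\in Z}|x-z|_1$. Define $\log w$ as the sum of two terms. The first is a mollification, at unit scale, of
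\[
-\min\{6(\delta-d)^+,\,4d\log\ell\}\,.
\]
The second is $\chi(t/\ell)K\log\ell$, where $0\le\chi\le1$ is smooth, vanishes on $[-2,2]$, and equals $1$ outside $(-3,3)$. Then $w$ has the properties in (i), and $w\ge c$ on $\Gamma+B_1$.

\emph{A test function.} Define $\tau$ on $Z$ as follows. Put $\tau(z_n)=n$ for $0\le n\le N$. Put $\tau=0$ on the inner prolongation and on $\{t\le-\ell\}$, and $\tau=N$ on the outer prolongation and on $\{t\ge\ell\}$. Then $|\tau(z)-\tau(z')|\le4^{|z-z'|_1}$ on $Z$. For two points of $\Gamma$ this follows from \eqref{E-good}. In the other cases either $\tau(z)=\tau(z')$ or $|z-z'|\ge\ell/2$, and $N\le4^{\ell/2}$.

Extend $\tau$ to $\Zd$ by its value at a $|\cdot|_1$-nearest point of $Z$, and then to $\Rd$ by multilinear interpolation. The points of $Z$ assigned to the vertices of a unit cube containing $x$ are within $|\cdot|_1$-distance $2\delta(x)+3d$ of each other. So $|\nabla\tau|\le C\min\{16^{\delta},N\}$. Also $\nabla\tau=0$ where $|t|>\ell+d$. Since $256e^{-6}<e^{-1/3}$, we obtain
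\[
\int_Aw|\nabla\tau|^2\le C\int_{\{|t|\le\ell+d\}}\bigl(e^{-\delta/3}+\ell^{-2d}\bigr)\le C\bigl(N+\ell+R^{d-1}\bigr)\le C\ell^d\,.
\]
Here we used $\delta\ge\min\{\operatorname{dist}(\cdot,\Gamma),\,\ell-|t|\}$.

\emph{The current $J_0$.} We have $N=[\tau]_+-[\tau]_-=\int_Aw\nabla u_0\cdot\nabla\tau$. By the Cauchy--Schwarz inequality,
\[
[u_0]_+-[u_0]_-=\int_Aw|\nabla u_0|^2\ge c\ell^d\,.
\]
On the other hand, integrate $\nabla u_0$ along $\Gamma+y$ and average over $y\in B_1$. The vertices of $\Gamma$ are distinct by \eqref{E-good}, so
\[
[u_0]_+-[u_0]_-\le C\int_{\Gamma+B_1}|\nabla u_0|\le C\int_{\Gamma+B_1}|J_0|\,.
\]
By \eqref{E-cur}, $|J_0|\le C$ on $\sB\cup(\Gamma+B_1)$. The set $(\Gamma+B_1)\setminus\sB$ has measure $O(\ell)$. As $d\ge2$, it follows that $\int_\sB|J_0|\ge c\ell^d$. Hence, for some $c_1>0$, the set $\sB\cap\{|J_0|\ge c_1\}$ has measure at least $c\ell^d$. Its intersection $\Sigma$ with a suitable translate of $10\Zd+B_1$ still has measure at least $c\ell^d$.

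\emph{The current $J_1$.} Let $Y$ be the set of centers of those unit balls of this translate which meet $\Sigma$. Put $\theta=\kappa\sum_{z\in Y}\zeta(\cdot-z)$, where $0\le\zeta\in C_c^\infty(B_3)$ and $\zeta=1$ on $B_2$. The constants in this paragraph do not depend on $\kappa$. If $z\in Y$ and $x\in\partial B_5(z)$, then $\theta=0$ on $B_2(x)$, so $w(z)|\nabla u_1(x)|\le C$ by \eqref{E-cur}. The sphere is connected, so the maximum principle bounds the oscillation of $u_1$ in $B_5(z)$ by $C/w(z)$. In $B_2(z)$ we have $w_1=e^{-\kappa}w$ and $\dv(w\nabla u_1)=0$. The interior gradient estimate therefore gives $|J_1|\le Ce^{-\kappa}$ in $B_1(z)$. We fix $\kappa$ with $Ce^{-\kappa}\le c_1/10$.
\end{proof}

We next place a small drift in this medium. It multiplies the invariant density beyond the shell by a factor $G_s$, which depends on $s$.

\begin{lemma}\label{L-shell}
There are $\varepsilon_0,K_0>0$ with the following property. Assume \eqref{E-Rl}. Let $0\le\omega\le\varepsilon_0$ vanish outside a ball of radius $\ell$ centered on $\partial B_R$, and let $\gamma\df\int\omega\le\varepsilon_0$. Then there are a vector field $b$ with $|b|\le\omega$ and smooth functions $\sigma_s=\sigma_0e^{-s\theta}$, $s\in[0,1]$, equal to $1$ outside $A_8$, with
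\[
\theta\ge0\,,\qquad\ell^{-K_0}\le\sigma_s\le1\,,\qquad|\nabla\log\sigma_0|+|\nabla^2\log\sigma_0|+\|\theta\|_{C^2}\le C\,.
\]
Moreover, for each $s$ there are $f_s\in H^1_{\rm loc}(\Rd)$, a vector field $\beta_s$ and a number $G_s$ such that
\begin{itemize}
\item[(i)] $\frac12\le f_s\le\frac32$, $f_s=1$ on $\{t\le-8\ell\}$, and $f_s=G_s$ on $\{t\ge8\ell\}$;
\item[(ii)] $\beta_s=0$ outside $A_8$, and $\|\beta_s\|_1+\|\beta_s\|_\infty\le C/\ell$;
\item[(iii)] $\sigma_s\bigl(f_s(b+\beta_s)-\nabla f_s\bigr)$ is divergence free in $\Rd$;
\item[(iv)] $\log(G_1/G_0)\ge c\gamma$.
\end{itemize}
Alternatively, one can arrange $\log G_0\ge c\gamma$ in place of \textup{(iv)}.
\end{lemma}

\begin{proof}
After a rotation, $\omega$ vanishes outside $\sB$. By Fubini's theorem,
\[
\int_{B_{2\ell}}\int_\Sigma\omega(x+y)\,dx\,dy=|\Sigma|\gamma\,.
\]
So for some $y\in B_{2\ell}$ we have $\gamma'\df\int_\Sigma\omega(\cdot+y)\ge c\gamma$. We carry out the construction in $A$ for $\omega(\cdot+y)$, and translate the result by $y$. This is enough because $A+y\subset A_8$. In the notation of Lemma~\ref{L-med}, put
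\[
b=-\omega(\cdot+y)\,\Ind_\Sigma\,J_0/|J_0|\,,\qquad\sigma_s=\ell^{-K}w_s\,.
\]

For $h\in L^\infty(A)$ define $v=\mathcal Kh\in H^1(A)$ by
\[
\int_Aw_s\nabla v\cdot\nabla\phi=\int_Aw_sh\,b\cdot\nabla\phi\quad\text{for all }\phi\in H^1(A)\,,\qquad[v]_-=0\,.
\]
Let $|h|\le1$ and $x\in\sB$. Let $u$ solve \eqref{E-Neu} with $\tilde w=w_s$, where $\nu$ is $\operatorname{sign}(v)\Ind_{B_1(x)}$ minus the multiple of $\Ind_{B_-}$ with the same integral. By \eqref{E-cur},
\[
\int_{B_1(x)}|v|=\int_A\nu v=\int_Ah\,b\cdot w_s\nabla u\le C\varepsilon_0\,.
\]
Since $|hb|\le\varepsilon_0$, the local boundedness estimate for weak solutions gives $|v|\le C\varepsilon_0$ in $\sB$. Testing with $(\pm v-C\varepsilon_0)^+$, which vanish in $\sB$, extends this bound to $A$.

For small $\varepsilon_0$ the operator $\mathcal K$ thus has norm at most $\frac13$ on $L^\infty(A)$. So $f=1+\mathcal Kf$ has a solution with $|f-1|\le\frac12$ and $[f]_-=1$. By construction, $w_s(fb-\nabla f)\Ind_A$ is divergence free in $\Rd$. Put $G_s=[f]_+$. Then
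\[
G_s-1=\int_Aw_s\nabla u_s\cdot\nabla f=\int_Af\,b\cdot J_s\,.
\]
Lemma~\ref{L-med}\,(ii) gives $G_0\le1-\frac12c_1\gamma'$ and $G_1\ge1-\frac3{20}c_1\gamma'$, and (iv) follows. If $b$ is replaced by $-b$, we get $G_0\ge1+\frac12c_1\gamma'$ instead.

It remains to make $f$ constant near $\partial A$. Testing with $f$ gives
\[
\int_Aw_s|\nabla f|^2\le\int_Aw_sf^2|b|^2\le C\,.
\]
In $A\setminus\bar A_3$ we have $w_s=\ell^K$, and $f$ is harmonic with zero Neumann data on $\partial A$. Interior and boundary estimates at unit scale yield $|\nabla f|\le C\ell^{-K/2}$ in $A\setminus A_4$. The two components of $A\setminus A_4$ contain $B_-$ and $B_+$, and have intrinsic diameter at most $CR\le C\ell^2$. On them $f$ differs from $1$ and from $G_s$, respectively, by at most $C\ell^{2-K/2}$.

Using a cutoff with gradient $O(1/\ell)$, let $f_s$ interpolate between $f$ in $A_4$ and these two constants outside $A_5$. Define
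\[
\beta_s=(\nabla f_s-\Ind_A\nabla f)/f_s\,.
\]
Then $f_s(b+\beta_s)-\nabla f_s=(fb-\nabla f)\Ind_A$, which gives (iii). Finally, $|\beta_s|\le C\ell^{1-K/2}=C\ell^{-d-2}$ and $|A|\le C\ell^{d+1}$, which gives (ii).
\end{proof}

The following criteria are of a familiar kind (compare \cite{GiT,PPS}). We include the short proof.

\begin{lemma}\label{L-crit}
Let $\Ag=\Delta+B\cdot\nabla$ on $\Rd$, with $B$ locally bounded. Let $m\in H^1_{\rm loc}$ be positive, with $m$ and $1/m$ locally bounded, and suppose that $\cJ\df mB-\nabla m$ is divergence free.
\begin{itemize}
\item[(a)] If $m(x)\ge\underline m(|x|)>0$ and $\int_1^\infty\underline m(r)^{-1}r^{1-d}\,dr<\infty$, then $\Ag$ is transient.
\item[(b)] Suppose that there are compactly supported Lipschitz functions $\eta_n$, eventually equal to $1$ on every ball, with $\cJ\cdot\nabla\eta_n=0$ and $\int m|\nabla\eta_n|^2\to0$. Then $\Ag$ is recurrent.
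\end{itemize}
\end{lemma}

\begin{proof}
We have $m\Ag v=\dv(m\nabla v)+\cJ\cdot\nabla v$. For (a), take $\supp\mu\subset B_2\setminus\bar B_1$ in \eqref{E-R}. Then $\int m|\nabla u_j|^2=\int m\mu u_j\le C\cR_j$. Integration along rays and the Cauchy--Schwarz inequality give $\cR_j^2\le C\int m|\nabla u_j|^2$. So $\cR_j$ is bounded.

For (b), let $v>0$ and $\Ag v\le0$. Multiply by $m\eta_n^2/v$ and integrate. The term containing $\cJ$ equals $\int\cJ\cdot\nabla(\eta_n^2\log v)=0$. Hence $\int m\eta_n^2|\nabla\log v|^2\le4\int m|\nabla\eta_n|^2$, and $v$ is constant.
\end{proof}

Both counterexamples are assembled in the same way. We take disjoint concentric shells $\Omega_1,\Omega_2,\dots$ tending to infinity, each the dilation by some $\rho_n$ of a shell $A_8$. Let $\sigma_n,\theta_n,f_n,b_n,\beta_n,G_n$ now denote the objects of Lemma~\ref{L-shell} for the $n$th shell and a chosen value of $s$. Functions are rescaled as $f(x/\rho_n)$, and vector fields as $\rho_n^{-1}b(x/\rho_n)$. Given a smooth radial $W>0$ which is constant on each $\Omega_n$, we set
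\begin{equation}\label{E-ass}
w=W\prod_n\sigma_n\,,\quad m=w\prod_nf_n\,,\quad b=\sum_nb_n\,,\quad\beta=\sum_n\beta_n\,,
\end{equation}
and
\[
\Lg=\Delta+b\cdot\nabla\,,\qquad\Ag=\Lg^{\sqrt w}+\beta\cdot\nabla\,.
\]
For $\Ag$ and $m$, the field $\cJ$ vanishes outside the shells. On $\Omega_n$ it is a constant multiple of the rescaled field in Lemma~\ref{L-shell}\,(iii). So it is divergence free, and Lemma~\ref{L-crit} is available.

\begin{proof}[Proof of Theorem~\ref{T4}]
That (a) implies (b) is Theorem~\ref{T3}, with $F=0$ and the charts of Example~\ref{Ex2}. Suppose that (a) fails.

\emph{The shells.} Each set $\{2^j\le|x|<2^{j+1}\}$ is covered by a bounded number of balls $B_{|x|/10}(x)$ centered in it. Choose the one which contributes most to the integral in (a), and keep the large $j$ in a suitable residue class modulo $6$. We obtain balls $\sB_n=B_{r_n/10}(x_n)$, with $r_n=|x_n|$, $r_1$ large and $r_{n+1}\ge32r_n$, over whose union the integral diverges.

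Put $\rho_n=r_n^{1-\alpha}$. The functions $\omega_n(\xi)=\rho_n(\omega\Ind_{\sB_n})(\rho_n\xi)$ are uniformly bounded, and $\sum_n\int\omega_n=\infty$. Multiplying them by constants in $(0,1]$, we arrange that
\[
\omega_n\le\varepsilon_0\,,\qquad\gamma_n\df\int\omega_n\le\varepsilon_0\,,\qquad\sum_n\gamma_n=\infty\,.
\]
Apply Lemma~\ref{L-shell} to $\omega_n$ with $R=r_n^\alpha$ and $\ell=\ell_n=r_n^\alpha/10$. Then $\Omega_n=\{r_n/5<|x|<9r_n/5\}$, and $|b|\le\omega$.

\emph{Two choices of $s$.} Take positive integers $q_n\to\infty$ with $\sum_n\gamma_n/q_n=\infty$. Divide $[0,1]$ into $q_n$ equal intervals. By Lemma~\ref{L-shell}\,(iv), one of them, $[s_{1,n},s_{2,n}]$, has the property that the factors $G_{k,n}$ belonging to $s_{k,n}$ satisfy
\[
\log(G_{2,n}/G_{1,n})\ge c\gamma_n/q_n\,.
\]
We use the index $k=1,2$ for the objects built from the values $s_{k,n}$. The drift $b$ and the function $W$ are common to both. The products $H_{k,n}=\prod_{j\le n}G_{k,j}$ lie in $[2^{-n},2^n]\subset[1/r_n,r_n]$, and $H_{2,n}/H_{1,n}\to\infty$. Choose an infinite set $\mathcal I\subset\mathbb N$ with
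\begin{equation}\label{E-sum}
\sum_{n\in\mathcal I}H_{1,n}/H_{2,n}<\infty\,.
\end{equation}

\emph{The radial factor.} For some $K_1\ge1$ we have $\prod_n\sigma_{2,n}f_{2,n}\ge c\jx^{-K_1}$. The annuli $O_n=\{2r_n<|x|<5r_n\}$ are disjoint from the shells. Choose $W$, constant on each shell, such that
\begin{itemize}
\item $W\asymp\jx^{K_1+1}$ outside $\bigcup_{n\in\mathcal I}O_n$;
\item $W\ge r_n^{2-d}/H_{1,n}$ on $O_n$ for $n\in\mathcal I$, with equality where $3r_n\le|x|\le4r_n$.
\end{itemize}
This requires $\log W$ to change by $O(\log r_n)$ over distances comparable to $r_n$. Since $\alpha>0$, we can therefore also have $|\nabla^j\log W|\le C\jx^{j(\alpha-1)}$ for $j=1,2$. The functions $\log w_k$ then obey the same bounds.

\emph{Transience and recurrence.} On $O_n$, $n\in\mathcal I$, we have $m_2\ge r_n^{2-d}H_{2,n}/H_{1,n}$, and elsewhere $m_2\ge c\jx$. By \eqref{E-sum} and Lemma~\ref{L-crit}\,(a), $\Ag_2$ is transient.

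For $n\in\mathcal I$ we have $m_1=r_n^{2-d}$ and $\cJ_1=0$ where $3r_n\le|x|\le4r_n$. The radial cutoff which decreases linearly from $1$ to $0$ across this annulus has $m_1$-energy at most $C$. The average of $j$ such cutoffs, with distinct indices larger than $j$, has energy at most $C/j$. By Lemma~\ref{L-crit}\,(b), $\Ag_1$ is recurrent.

For both values of $k$, the field $\beta$ in \eqref{E-ass} satisfies $|\beta|\le C\jx^{\alpha-1}$ and
\[
\int|\beta|\,\jx^{(\alpha-1)(d-1)}\le C\sum_n\ell_n^{-1}<\infty\,.
\]
By Theorem~\ref{T1} and Example~\ref{Ex2}, $\Lg^{\sqrt{w_1}}$ is recurrent and $\Lg^{\sqrt{w_2}}$ is transient.

\emph{The potentials.} With $\phi_k=\frac12\log w_k$, define
\[
\Psi_1^*=e^{\phi_1}\,,\qquad\Psi=e^{\phi_2}\,,\qquad V_k=-\Delta\phi_k-|\nabla\phi_k|^2-b\cdot\nabla\phi_k\,.
\]
Then $|V_k|\le C\jx^{2\alpha-2}$ and $P_1\Psi_1^*=P_2\Psi=0$. By \eqref{E-tw}, $P_1$ is critical and $P_2$ is subcritical. Finally, $\phi_1-\phi_2=\sum_n\theta_n/(2q_n)\ge0$, and $|\nabla^j\theta_n|\le C\rho_n^{-j}$ for $j=0,1,2$. Since $q_n\to\infty$, this gives the remaining assertions.
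\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}\,(b)]
Fix $k\ge20$, and let $r_{n+1}=(1+40/k)r_n$, $\ell_n=r_n/k$ and $\rho_n=1$. For large $r_1$, condition \eqref{E-Rl} holds with $R=r_n$ and $\ell=\ell_n$. The shells $\Omega_n$ and $\Omega_{n+1}$ are separated by a gap of width at least $8\ell_n$. Apply the last assertion of Lemma~\ref{L-shell}, with $s=0$, to
\[
\omega_n=\varepsilon_0|B_{\ell_n}|^{-1}\Ind_{B_{\ell_n}(r_ne_1)}\,.
\]
Then $G_n\ge e^{c\varepsilon_0}$, the drift $b$ vanishes in $B_{r_1/2}$, and $|b|\le C_dk^d|x|^{-d}$, where $C_d$ depends only on $d$.

Take $W\asymp\jx^{-2q}$, constant on each shell, such that $\log W$ has bounded first and second derivatives. Since $n-1\ge\frac k{40}\log(r_n/r_1)$, the density in \eqref{E-ass} is bounded below by a positive multiple of $\jx^{c'k-K_0-2q}$, where $c'>0$ depends only on $d$. Fix $k$ so that this exponent is at least $1$. Then $\Ag$ is transient by Lemma~\ref{L-crit}\,(a). As $\beta\in L^1\cap L^\infty$, Theorem~\ref{T1} shows that $\Lg^{\sqrt w}$ is transient.

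Put $\Psi=\sqrt w$ and $V=-\Lg\Psi/\Psi$. Then $V$ is bounded, $\Psi\le C\jx^{-q}$, and $\Lg+V$ is subcritical. Now replace $\Psi(x)$, $b(x)$ and $V(x)$ by $\Psi(\lambda x)$, $\lambda b(\lambda x)$ and $\lambda^2V(\lambda x)$. The new drift is at most $C_dk^d\lambda^{1-d}|x|^{-d}$, and it vanishes in $B_1$ if $r_1\ge2\lambda$. Choosing first $\lambda$ and then $r_1$ large, we obtain $|b|\le\varepsilon\jx^{-d}$. Multiplying $\Psi$ by a small constant completes the proof.
\end{proof}

\end{document}
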